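\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ric}{\mathrm{Ric}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Coleman--De Luccia conjecture in cohomogeneity one]{The Coleman--De Luccia conjecture for de Sitter instantons of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Euclidean actions of the solutions of the Einstein--scalar field equations on closed four-manifolds, for an arbitrary positive double-well potential. We prove that every solution of cohomogeneity one with nonconstant field is either a monotone $O(4)$-symmetric Coleman--De Luccia bounce or has strictly larger action than some such bounce. This establishes the Coleman--De Luccia conjecture in cohomogeneity one, with no restriction on the strength of gravity or on the thickness of the wall, and it proves the inequality found numerically by Masoumi and Weinberg for $O(3)\times O(2)$ bounces. For the same potentials we prove Espinosa's conjecture that the tunneling action has an absolute minimum at the dominant $O(4)$ solution. Finally, without any symmetry assumption, we show that the range and the gradient of every nonconstant field are bounded by those of a Coleman--De Luccia bounce.
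\end{abstract}

\maketitle

\section{Introduction}

We deal with the Euclidean Einstein equations coupled to a real scalar field,
\begin{equation}\label{eq:system}
\Ric_g=\ud\phi\otimes\ud\phi+V(\phi)\,g,\qquad \Delta_g\phi=V'(\phi),
\end{equation}
on a closed Riemannian four-manifold $(M,g)$, where $V$ is a positive double-well potential. In units with $8\pi G=1$, these are the Euler--Lagrange equations of the action
\begin{equation}\label{eq:action}
S(M,g,\phi):=\int_M\Big(-\frac12R_g+\frac12|\nabla\phi|^2+V(\phi)\Big).
\end{equation}

In physics the solutions of \eqref{eq:system} are called instantons, and they describe the decay of a metastable de Sitter vacuum \cite{CDL,HM}. The decay rate is exponentially small in the difference between the action of the instanton and that of the vacuum, so one looks for the instanton of least action. Coleman and De Luccia \cite{CDL} assumed that it is $O(4)$-symmetric, and this assumption underlies the standard computations of decay rates.

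In the absence of gravity the assumption is a theorem of Coleman, Glaser and Martin \cite{CGM}, which has been extended to systems \cite{BJM} and to finite temperature \cite{SY}. With gravity it has remained a conjecture (see \cite{MW,LW,Esp}). The action \eqref{eq:action} is unbounded below in the conformal direction, and the metric and the topology are among the unknowns, so that the rearrangement argument of \cite{CGM} does not apply. For anti-de Sitter vacua, an argument that assumes the AdS/CFT correspondence was proposed in \cite{OSY}.

For de Sitter vacua the conjecture has concrete competitors. These include the oscillating bounces of \cite{HW} and the $O(3)\times O(2)$ bounces, which were studied in the thin-wall approximation in \cite{GM} and for smooth positive double wells in \cite{MW}. Masoumi and Weinberg \cite{MW} examined the latter as a test of the conjecture, and found numerically that their action always exceeds that of the Coleman--De Luccia bounce. Within the $O(4)$ class, the actions of different solutions were compared by a phase-plane method in \cite{Tan}. Espinosa \cite{Esp} showed that monotone $O(4)$ bounces are critical points of a functional defined in field space, the tunneling action, and left open whether this functional has its absolute minimum at such a solution.

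Here we prove the conjecture among all instantons of cohomogeneity one, for every symmetry group, every topology and every positive double well. The proof rests on an inequality of Heintze--Karcher type (Lemma \ref{lem:HK}). Together with a conformal inequality of Gursky, it bounds the action of the instanton from below by the tunneling action of a curve in the plane. This curve does not in general correspond to an $O(4)$ solution. We use it as an obstacle, and show that minimizing the tunneling action above it produces a smooth bounce.

We do not settle the conjecture in full. For instantons without symmetry our results give it only when $V$ admits no Coleman--De Luccia bounce (Theorem \ref{thm:general}). Potentials that change sign are not covered either.

\subsection*{Notation.}
Values of the field are denoted by $t$. A prime stands for $\ud/\ud t$ and a dot for the derivative with respect to a length parameter $s$. Integrals over $M$ refer to the Riemannian measure.

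\subsection{Setting and main results}

Let $t_-<0<t_+$ and $I:=[t_-,t_+]$. Throughout the paper $V\in C^\infty(I)$ satisfies
\begin{equation}\label{eq:V}
V>0\ \text{ on } I,\qquad V'(t_\pm)=0,\qquad V'>0\ \text{ on }(t_-,0),\qquad V'<0\ \text{ on }(0,t_+),
\end{equation}
and we put $v:=1/V$. The vacua are $t_\pm$ and the top of the barrier is $0$. No nondegeneracy is required at these points.

\begin{definition}
An \emph{instanton} is a smooth solution $(M,g,\phi)$ of \eqref{eq:system}, with $M$ a closed connected four-manifold and $\phi:M\to I$, such that $\phi\not\equiv t_-$ and $\phi\not\equiv t_+$. It is \emph{transnormal} if
\begin{equation}\label{eq:trans}
\ud|\nabla\phi|^2\wedge\ud\phi=0 .
\end{equation}
\end{definition}

If $V$ is defined on $\R$, with $V'<0$ to the left of $I$ and $V'>0$ to its right, then the condition $\phi(M)\subset I$ follows from the maximum principle. The trace of \eqref{eq:system} gives $R_g=|\nabla\phi|^2+4V(\phi)$, so that on solutions
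\begin{equation}\label{eq:onshell}
S(M,g,\phi)=-\int_MV(\phi).
\end{equation}

An instanton has \emph{cohomogeneity one} if a compact group of isometries preserves $\phi$ and has three-dimensional principal orbits. Such an instanton is transnormal, because $\ud\phi$ and $\ud|\nabla\phi|^2$ both vanish along the principal orbits, whose union is dense.

\begin{definition}
A \emph{Coleman--De Luccia (CdL) bounce} is an instanton which, up to isometry, has the form
\[
M=\Sp^4,\qquad g=\ud s^2+\rho(s)^2g_{\Sp^3},\qquad\phi=\phi(s),
\]
with $\dot\phi>0$ between the two poles. The \emph{Hawking--Moss instanton} is the round four-sphere with $\Ric=V(0)g$ and $\phi\equiv0$. Its action is $-24\pi^2v(0)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V}, and let $(M,g,\phi)$ be a transnormal instanton with $\phi$ nonconstant. Then either $(M,g,\phi)$ is a CdL bounce, or there is a CdL bounce whose action is strictly smaller than $S(M,g,\phi)$.

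Moreover, the action attains its minimum among all transnormal instantons, and every minimizer is a CdL bounce or the Hawking--Moss instanton.
\end{theorem}

In particular, every $O(3)\times O(2)$ bounce and every oscillating bounce has strictly larger action than some CdL bounce.

The second result identifies the minimal action. For $t\in I$, $y\ge v(t)$ and $(\xi,\eta)\in\R^2$ set
\[
G(t,y):=6y^2\big(V(t)y-1\big),\qquad N(\xi,\eta):=\frac{\xi^2+2\eta^2}{\sqrt{\xi^2+\eta^2}},\qquad N(0,0):=0 .
\]

\begin{definition}
The class $\A$ of \emph{admissible curves} consists of the absolutely continuous maps $\gamma=(t,y):[0,1]\to I\times\R$ such that $t$ is nondecreasing, $t(0)\le0\le t(1)$, and $y\ge v(t)$ with equality at both endpoints. The \emph{tunneling action} of $\gamma\in\A$ is
\begin{equation}\label{eq:J}
J(\gamma):=6\pi^2\Big(\int_0^1N\big(\sqrt{G(t,y)}\,t_\tau,\,y_\tau\big)\,\ud\tau-2y(0)-2y(1)\Big).
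\end{equation}
\end{definition}

The value of $J$ does not depend on the parametrization. When $\gamma$ is the graph of a function $y(t)$ we write $J(y)$.

\begin{theorem}\label{thm:J}
Assume \eqref{eq:V}. Then $J$ attains its minimum $d$ on $\A$. The CdL bounces and the Hawking--Moss instanton all have action at least $d$, and at least one of them has action $d$.
\end{theorem}

\begin{remark}
Let $b\in[0,t_+]$, and let $P$ be an absolutely continuous function on $[t_-,b]$ with $0<P\le V$ and $P=V$ at both ends. Substituting $y=1/P$ in \eqref{eq:J} gives
\[
J(1/P)+\frac{24\pi^2}{V(t_-)}=6\pi^2\int_{t_-}^b\frac{(\mathcal D+P')^2}{P^2\,\mathcal D}\,\ud t,\qquad \mathcal D:=\sqrt{P'^2+6(V-P)P}.
\]
The right-hand side is the functional \cite[Eq.~(35)]{Esp}. Hence Theorem \ref{thm:J} proves, for positive potentials, the minimum property conjectured in \cite[\S4(e)]{Esp}. Indeed, a curve of $\A$ can be prolonged to the left along the graph of $v$, up to $t_-$, without changing $J$.
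\end{remark}

The last result requires no symmetry.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:V}, and let $(M,g,\phi)$ be any instanton with $\phi$ nonconstant. Then there is a CdL bounce, with field $\phi_*(s)$, such that the range of $\phi_*$ contains that of $\phi$ and
\begin{equation}\label{eq:grad}
|\nabla\phi|\le\dot\phi_*\big(\phi_*^{-1}(\phi)\big)\qquad\text{on }M .
\end{equation}
If $V$ admits no CdL bounce, then the Hawking--Moss instanton is the unique minimizer of the action among all instantons.
\end{theorem}

\section{Preliminaries}

\subsection{A maximum principle}

Given an instanton, we write $V$ for $V(\phi)$ and set
\begin{equation}\label{eq:XPQ}
X:=|\nabla\phi|^2,\qquad P:=V-\tfrac12X,\qquad Q:=P\,(V+X).
\end{equation}
The computation below is of the kind used for gradient estimates in \cite{Mod,Kro,BQ}.

\begin{lemma}\label{lem:touch}
Let $(M,g,\phi)$ be an instanton and let $x_0\in M$ satisfy $X(x_0)>0$. Let $\Pi$ be a $C^2$ function near $\phi(x_0)$ such that $P\ge\Pi(\phi)$ near $x_0$, with equality at $x_0$. Then
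\begin{equation}\label{eq:touch}
\Pi''+V+X+\frac{\Pi'(4\Pi'-3V')}{3X}\le0\qquad\text{at }x_0 .
\end{equation}
Consequently $P\ge\min_IV$ and $Q>0$ on $M$.
\end{lemma}

\begin{proof}
Bochner's formula and \eqref{eq:system} give
\[
\Delta P=V'^2-|\nabla^2\phi|^2-(V+X)X .
\]
At $x_0$ we have $\nabla P=\Pi'\nabla\phi$, so $\nabla\phi$ is an eigenvector of $\nabla^2\phi$ with eigenvalue $V'-\Pi'$. The other three eigenvalues have sum $\Pi'$, whence $|\nabla^2\phi|^2\ge(V'-\Pi')^2+\frac13\Pi'^2$. Therefore, at $x_0$,
\[
\Pi''X+\Pi'V'=\Delta\,\Pi(\phi)\le\Delta P\le2V'\Pi'-\tfrac43\Pi'^2-(V+X)X,
\]
which is \eqref{eq:touch}. A constant $\Pi$ violates \eqref{eq:touch}. Hence $P$ attains its minimum at a point where $X=0$, and there $P=V$.
\end{proof}

We also note that
\begin{equation}\label{eq:cross}
\min\phi<0<\max\phi\qquad\text{if $\phi$ is nonconstant.}
\end{equation}
Otherwise, by \eqref{eq:V}, $\Delta\phi$ would have one sign on the closed manifold $M$.

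\subsection{Gursky's inequality}

Gursky \cite{Gur} proved that every closed four-manifold of positive scalar curvature satisfies
\begin{equation}\label{eq:gursky0}
\int_M\Big(\frac{R^2}{24}-\frac12\Big|\Ric-\frac R4g\Big|^2\Big)\le16\pi^2 .
\end{equation}
The left-hand side is conformally invariant. Evaluated on a Yamabe minimizer, it is at most $1/24$ times the square of the Yamabe constant, and that square is at most $384\pi^2$.

For an instanton, $R=X+4V>0$ and $|\Ric-\frac R4g|^2=\frac34X^2$. The integrand of \eqref{eq:gursky0} is then $\frac23(V-\frac12X)(V+X)$, and we obtain
\begin{equation}\label{eq:gursky}
\int_MQ\le24\pi^2 .
\end{equation}

\subsection{Some identities for the tunneling action}\label{sec:identities}

In polar coordinates $N=rf(\theta)$, with $f=1+\cos^2\theta$ and $\eta=r\cos\theta$. Since $f+f''=3\sin^2\theta\ge0$, the function $N$ is convex. For $\xi\ge0$ and $(\xi,\eta)\ne0$,
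\begin{equation}\label{eq:N}
N_\xi=\sigma^3,\quad N_\eta=3c-c^3,\quad N\ge2|\eta|,\qquad\text{where}\quad c:=\frac{\eta}{\sqrt{\xi^2+\eta^2}},\quad\sigma:=\sqrt{1-c^2}.
\end{equation}
The map $c\mapsto p:=3c-c^3$ is an increasing homeomorphism of $[-1,1]$ onto $[-2,2]$, and a diffeomorphism in the interior. On graphs the integrand of $J$ is $L(t,y,y'):=N(\sqrt G,y')$.

Let $y>v$ be a $C^2$ function on an open interval. In agreement with \eqref{eq:XPQ}, we associate with it
\begin{equation}\label{eq:assoc}
P:=\frac1y,\quad X:=2(V-P),\quad Q:=P(V+X),\quad h:=\frac{P'}{3\sqrt X},\quad D:=\sqrt{h^2+\frac P3},
\end{equation}
the parameter $s$ defined by $\dot t=\sqrt X$, and the quantity
\begin{equation}\label{eq:E}
E=E[y]:=-P''-V-X-\frac{P'(4P'-3V')}{3X}.
\end{equation}
Observe that $E[y]=y^{-2}\big(y''-F(t,y,y')\big)$, with $F$ smooth on $\{y>v(t)\}$. The identities in the next lemma are, up to notation, those of \cite[\S3]{Esp}, where we keep track of $E$.

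\begin{lemma}\label{lem:id}
With the notation \eqref{eq:assoc}--\eqref{eq:E},
\begin{gather}
\dot P=3hX,\qquad \ddot t+3h\dot t=V',\label{eq:id1}\\
\dot h=-h^2-\frac{V+X+E}3=-D^2-\frac X2-\frac E3,\qquad\dot D=-hD-\frac{hE}{3D}.\label{eq:id2}
\end{gather}
Moreover, at $(\xi,\eta)=(\sqrt G,y')$ one has
\begin{equation}\label{eq:id3}
c=-\frac hD,\qquad \sigma\sqrt{3y}=\frac1D,\qquad L\,\ud t=\frac{3Xy^2(D^2+h^2)}{D}\,\ud s,
\end{equation}
and
\begin{equation}\label{eq:EL}
\frac{\ud}{\ud t}L_{y'}-L_y=\frac{\sigma^4}{D\sqrt X}\,E .
\end{equation}
If $y'$ is only locally Lipschitz, the same identities hold almost everywhere.
\end{lemma}

\begin{proof}
We have $\dot P=\sqrt XP'$ and $\ddot t=X'/2=V'-P'$, which gives \eqref{eq:id1}. Differentiating $h$ gives $3\dot h=P''-P'(V'-P')/X$, while $3h^2=P'^2/(3X)$. This proves the formula for $\dot h$, whose second form uses $V=P+X/2$. The formula for $\dot D$ follows from $D\dot D=h\dot h+\dot P/6$.

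Next, $G=3Xy^3$ and $y'=-3h\sqrt X\,y^2$, so that $\sqrt{G+y'^2}=3D\sqrt X\,y^2$. This gives \eqref{eq:id3}. By \eqref{eq:id2}, $\dot c=(V+X+\sigma^2E)/(3D)$. Since $G_y=6y^2(V+X)$, we get from \eqref{eq:N}
\[
\sqrt X\,\frac{\ud}{\ud t}L_{y'}=3\sigma^2\dot c=\frac{\sigma^2(V+X+\sigma^2E)}D,\qquad
\sqrt X\,L_y=\frac{\sqrt X\,\sigma^3G_y}{2\sqrt G}=\frac{\sigma^2(V+X)}D .
\]
Subtracting, we obtain \eqref{eq:EL}.
\end{proof}

\subsection{A Heintze--Karcher type inequality}

\begin{definition}
A \emph{profile} is a function $y\in C[a,b]\cap C^2(a,b)$, with $t_-\le a<0<b\le t_+$, such that $y=v$ at $a$ and at $b$, while $y>v$ and $E[y]\ge0$ on $(a,b)$.
\end{definition}

Given a profile, let $(s_-,s_+)$ be the range of $s$, and let $\rho$ be a positive solution of $\dot\rho=h\rho$. By \eqref{eq:id2}, $\ddot\rho\le-\frac13(\min V)\rho$. Thus $(s_-,s_+)$ is bounded, by Sturm's comparison theorem, and $\rho$ is concave and bounded. Also $\dot h<0$, so $y'$ changes sign at most once. Hence $y$ is absolutely continuous and its graph belongs to $\A$.

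The next lemma is the main estimate of the paper. The inequalities \eqref{eq:HK} in its proof are the analogue, for the measure $Q\rho^3\ud s$, of the volume comparison of \cite{HK}. The polynomial defining $\Psi_\pm$ appears for exact $O(4)$ solutions in \cite[\S A1]{Esp}.

\begin{lemma}\label{lem:HK}
Let $y$ be a profile and $\Lambda:=-J(y)/(24\pi^2)$. Then
\begin{equation}\label{eq:key}
\int_{s_-}^{s_+}V\rho^3\,\ud s\le\Lambda\int_{s_-}^{s_+}Q\rho^3\,\ud s .
\end{equation}
Equality holds if and only if $E\equiv0$ and $\rho\to0$ as $s\to s_\pm$. In that case $\rho D$ is constant and $\int_{s_-}^{s_+}Q\rho^3\,\ud s=12(\rho D)^3$.
\end{lemma}

\begin{proof}
Since $D>|h|$, the functions
\[
\Psi_\pm:=3\rho^3(D\pm h)^2(2D\mp h),\qquad w_\pm:=\frac{X}{D(D\pm h)^2}
\]
are positive. They satisfy
\begin{equation}\label{eq:sum}
w_+\Psi_++w_-\Psi_-=12X\rho^3,\qquad\Psi_++\Psi_-=12(\rho D)^3 .
\end{equation}

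\emph{Step 1: the derivatives of $\Psi_\pm$.} As a function of $(h,P)$, the expression
\[
\Gamma:=(D+h)^2(2D-h)=2D^3+2h^3+Ph
\]
has partial derivatives $\Gamma_h=3(D+h)^2$ and $\Gamma_P=D+h$. By \eqref{eq:id1} and \eqref{eq:id2},
\[
\begin{split}
\frac{\dot\Psi_+}{3\rho^3}&=3h\Gamma-3(D+h)^2\Big(D^2+\frac X2+\frac E3\Big)+3hX(D+h)\\
&=-3(D^2-h^2)^2-\frac32X(D^2-h^2)-E(D+h)^2 .
\end{split}
\]
Recall that $D^2-h^2=P/3$ and $Q=P(P+\frac32X)$. Together with the same computation after reversing $s$, this gives
\begin{equation}\label{eq:dPsi}
\dot\Psi_\pm=\mp\rho^3\big(Q+3E(D\pm h)^2\big).
\end{equation}
Since $E\ge0$ and $\Psi_\pm>0$, it follows that for every $s\in(s_-,s_+)$
\begin{equation}\label{eq:HK}
\int_s^{s_+}Q\rho^3\le\Psi_+(s),\qquad\int_{s_-}^sQ\rho^3\le\Psi_-(s).
\end{equation}

\emph{Step 2: a formula for $\Lambda$.} From \eqref{eq:id1} and \eqref{eq:id3},
\[
w_--w_+=\frac{36hX}{P^2}=-12\dot y,\qquad(w_++w_-)\,\ud s=6L\,\ud t .
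\]
The second identity shows that $w_\pm$ are integrable and that
\[
12\Lambda=6y(a)+6y(b)-\frac12\int_{s_-}^{s_+}(w_++w_-).
\]
We use the first identity to express $y(a)$ and $y(b)$ through the value of $y$ at the parameter $s$, and find
\begin{equation}\label{eq:Lambda}
12\,(y-\Lambda)=\int_{s_-}^sw_++\int_s^{s_+}w_-\qquad\text{for every }s\in(s_-,s_+).
\end{equation}

\emph{Step 3: conclusion.} We multiply \eqref{eq:Lambda} by $Q\rho^3$ and integrate. Fubini's theorem, \eqref{eq:HK} and \eqref{eq:sum} yield
\[
\begin{split}
12\int_{s_-}^{s_+}(y-\Lambda)Q\rho^3\,\ud s&=\int_{s_-}^{s_+}\Big(w_+(s)\int_s^{s_+}Q\rho^3+w_-(s)\int_{s_-}^sQ\rho^3\Big)\ud s\\
&\le12\int_{s_-}^{s_+}X\rho^3\,\ud s .
\end{split}
\]
Since $yQ=V+X$, this is \eqref{eq:key}.

Equality holds exactly when both inequalities \eqref{eq:HK} are identities. By \eqref{eq:dPsi}, this means that $E\equiv0$ and $\Psi_\pm\to0$ as $s\to s_\pm$. If $E\equiv0$, then $\rho D$ is constant by \eqref{eq:id2}, so $\Psi_\pm\to0$ is equivalent to $h/D\to\mp1$. Now $P$ lies between two positive constants and $h$ is decreasing. The last condition is therefore equivalent to $D\to\infty$, that is, to $\rho\to0$. The value of $\int Q\rho^3$ follows by adding the two identities \eqref{eq:HK} and using \eqref{eq:sum}.
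\end{proof}

As a first consequence we recover the identity of \cite[\S A1]{Esp}.

\begin{corollary}\label{cor:bounce}
For a CdL bounce, $y:=1/P$ is a profile as a function of $t=\phi$, and the action of the bounce equals $J(y)$.
\end{corollary}

\begin{proof}
We have $P>0$ by Lemma \ref{lem:touch}, and $a<0<b$ by \eqref{eq:cross}. Comparing the field equation with \eqref{eq:id1} shows that the warping function satisfies $\dot\rho=h\rho$. The radial Einstein equation $-3\ddot\rho/\rho=V+X$ then gives $E\equiv0$. At the poles $\rho\to0$ and $(\rho D)^2=\dot\rho^2+\rho^2P/3\to1$. By \eqref{eq:onshell} and Lemma \ref{lem:HK},
\[
S=-2\pi^2\int V\rho^3\,\ud s=-24\pi^2\Lambda=J(y).\qedhere
\]
\end{proof}

\section{Minimizers of the tunneling action: proof of Theorem \ref{thm:J}}

We minimize $J$ both freely and above an obstacle. The second problem is the one needed for Theorems \ref{thm:main} and \ref{thm:general}. We say that $\zeta$ \emph{touches} $\beta$ from above at $t_0$ if $\zeta\ge\beta$ near $t_0$ and $\zeta(t_0)=\beta(t_0)$, and similarly from below.

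\begin{definition}
An \emph{obstacle} is a function $\beta\in C(I)$ such that $\beta\ge v$, the set $\{\beta>v\}$ is an open interval $(a_0,b_0)\ni0$, and at every $t_0\in(a_0,b_0)$:
\begin{itemize}
\item[(O1)] some $C^1$ function touches $\beta$ from below;
\item[(O2)] every $C^2$ function $\zeta$ that touches $\beta$ from above satisfies $E[\zeta](t_0)\ge0$.
\end{itemize}
\end{definition}

A profile, extended by $v$ to the rest of $I$, is an obstacle, because $E[\zeta]$ is increasing in $\zeta''$. In this section $\beta$ is either an obstacle or the function $v$, and
\[
\A_\beta:=\{(t,y)\in\A:\ y\ge\beta(t)\}.
\]

\begin{lemma}\label{lem:exist}
$J$ attains its minimum on $\A_\beta$. Moreover, at least one of the following holds:
\begin{itemize}
\item[(i)] $\beta=v$ and the minimum equals $-24\pi^2v(0)$;
\item[(ii)] there is a minimizer with constant Euclidean speed such that $t(0)<0<t(1)$ and $y>v(t)$ on $(0,1)$.
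\end{itemize}
\end{lemma}

\begin{proof}
The class is not empty: one can go up from $(t_-,v(t_-))$, across at height $\max\beta$, and down to $(t_+,v(t_+))$. Since $N\ge2|\eta|$ and $t$ is monotone, a minimizing sequence $\gamma_n$ has bounded length. We parametrize it with constant speed. A subsequence converges uniformly to some $\gamma\in\A_\beta$, and the derivatives converge weakly in $L^2$. As $0\le N_\xi\le1$, replacing $G(\gamma_n)$ by $G(\gamma)$ in $J(\gamma_n)$ produces an error that tends to zero. The convexity of $N$ then shows that $\gamma$ is a minimizer.

Suppose that $\gamma$ passes through $(0,v(0))$. Then $\beta=v$, and $N\ge2|\eta|$ gives $J(\gamma)\ge-24\pi^2v(0)$. The constant curve has this value, so (i) holds.

Otherwise, choose $\tau_0$ with $t(\tau_0)=0$, and let $(\tau_1,\tau_2)$ be the component of $\{y>v(t)\}$ that contains $\tau_0$. Then $t(\tau_1)<0<t(\tau_2)$, and the restriction of $\gamma$ to $[\tau_1,\tau_2]$ belongs to $\A_\beta$ after reparametrization. We have $\int_0^{\tau_1}N-2y(0)\ge-2y(\tau_1)$, and likewise at the other end. Hence the restriction is again a minimizer, and (ii) holds.
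\end{proof}

\begin{lemma}\label{lem:reg}
A minimizer as in Lemma \ref{lem:exist}(ii) is the graph of a profile $y$, which is smooth on $(a,b)$ and satisfies $E[y]\equiv0$. Along it $c$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $c$, $\sigma$ and $p=3c-c^3$ be given by \eqref{eq:N} at $(\sqrt G\,t_\tau,y_\tau)$. Put $q:=\sigma^3\,t_\tau\,\partial_y\sqrt G$, which is nonnegative and locally bounded on $(0,1)$. Let
\[
Z:=\{\tau\in(0,1):\ y(\tau)=\beta(t(\tau))\}
\]
be the contact set. It is empty if $\beta=v$.

For $0\le\chi\in C_c^\infty(0,1)$ and $\varepsilon>0$, the curve $(t,y+\varepsilon\chi)$ lies in $\A_\beta$. Thus $\int(p\chi_\tau+q\chi)\,\ud\tau\ge0$, with equality if $\chi$ is supported outside $Z$. After a change on a null set,
\begin{equation}\label{eq:mono}
p(\tau)-\int_{1/2}^\tau q\quad\text{is nonincreasing on $(0,1)$ and locally constant outside $Z$.}
\end{equation}

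\emph{Step 1: $c$ is continuous, and $|c|<1$ on $Z$.} By \eqref{eq:mono}, $c$ is continuous outside $Z$ and has one-sided limits $c(\tau-)\ge c(\tau+)$ everywhere. The velocity of $\gamma$ has constant length and the direction of $(\sigma/\sqrt G,c)$. Hence $\gamma$ has one-sided derivatives everywhere in $(0,1)$.

Let $\tau\in Z$, take $\zeta$ as in (O1) at $t(\tau)$, and put $c_0:=\zeta'/\sqrt{G+\zeta'^2}\in(-1,1)$. The function $y-\zeta(t)$ has a local minimum at $\tau$. Its one-sided derivatives there have the signs of $c(\tau\pm)-c_0$. Therefore $c(\tau-)\le c_0\le c(\tau+)$, and both limits equal $c_0$.

\emph{Step 2: $E=0$ where $|c|<1$.} On a component of the open set $\{|c|<1\}$ the curve is the graph of a $C^1$ function $y(t)$. Its slope $y'=\sqrt G\,c/\sigma$ is a smooth function of $(t,y,p)$, increasing in $p$. By \eqref{eq:mono}, the difference quotients of $y'$ are locally bounded above. Away from the contact set, \eqref{eq:mono} and \eqref{eq:EL} show that $y$ is $C^2$ and $E[y]=0$.

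Consider the continuous function $f(t):=F(t,y(t),y'(t))$. If a $C^2$ function $\zeta$ touches $y$ from above at $t_0$, then $\zeta''(t_0)\ge f(t_0)$. This follows from $E[y]=0$ away from the contact set, and from (O2) on it. Consequently $y$ minus a second primitive of $f$ is convex. The difference quotients of $y'$ are thus locally bounded below as well. So $y'$ is locally Lipschitz and $y''\ge f$ almost everywhere. The opposite inequality follows from \eqref{eq:mono} and \eqref{eq:EL}. Hence $y''=F(t,y,y')$, and $y$ is smooth.

\emph{Step 3: $|c|<1$ everywhere.} By Step 1, the open sets $\{|c|<1\}$ and $(0,1)\setminus Z$ cover $(0,1)$. On both of them $p_\tau=q\ge0$, so $c$ is nondecreasing. If $c(\tau)=-1$ for some $\tau$, then on $(0,\tau)$ the curve moves vertically downwards from the graph of $v$. This contradicts $y\ge v(t)$. The value $c=1$ is excluded in the same way at the other end.
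\end{proof}

\begin{lemma}\label{lem:ends}
For the profile of Lemma \ref{lem:reg}, $c\to-1$ as $t\to a$ and $c\to1$ as $t\to b$.
\end{lemma}

\begin{proof}
The reflection $t\mapsto-t$ exchanges the two claims, so we prove the first. Suppose that $c(a+)>-1$. Since $c$ is nondecreasing, also $c(a+)<1$. By \eqref{eq:id3}, $D$ and $h$ are then bounded near $s_-$.

Assume first that $a=t_-$. The function $t(s)$ solves $\ddot t+3h\dot t=V'(t)$, and $(t,\dot t)\to(t_-,0)$ at the finite time $s_-$. As $V'(t_-)=0$, Gronwall's lemma forces $t\equiv t_-$ near $s_-$, which is false.

Hence $t_-<a<0$ and $v'(a)<0$. For small $\varepsilon>0$ there is $a_\varepsilon<a$ with $v(a_\varepsilon)=v(a)+\varepsilon$ and $a-a_\varepsilon=O(\varepsilon)$. Fix a smooth function $\chi\ge0$ that equals $1$ near $a$ and $0$ near $b$. Define
\[
y_\varepsilon:=v(a)+\varepsilon\ \text{ on }[a_\varepsilon,a],\qquad y_\varepsilon:=y+\varepsilon\chi\ \text{ on }[a,b].
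\]
Since $\beta(a)=v(a)$ and $a<0$, we have $\beta=v$ on $[t_-,a]$. The graph of $y_\varepsilon$ therefore belongs to $\A_\beta$.

The horizontal piece contributes $O(\varepsilon^{3/2})$ to $J$, because $G=O(\varepsilon)$ on it. On $[a,b]$, since $G$ is increasing in $y$, \eqref{eq:N} gives
\[
\big|\partial_\varepsilon L(t,y_\varepsilon,y_\varepsilon')\big|\le\frac{C}{\sqrt{G(t,y)}}+2|\chi'|\le\frac{C'}{\sqrt X}.
\]
The last function is integrable, because $\int_a^bX^{-1/2}\,\ud t=s_+-s_-$. By dominated convergence and $p'=L_y$,
\[
\frac{J(y_\varepsilon)-J(y)}{6\pi^2}=\varepsilon\int_a^b(L_y\chi+p\chi')\,\ud t-2\varepsilon+o(\varepsilon)=-\big(2+p(a+)\big)\varepsilon+o(\varepsilon).
\]
Since $p(a+)>-2$, this contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:bounce}
In case (ii) of Lemma \ref{lem:exist} there is a CdL bounce whose action is $\min_{\A_\beta}J$. This applies to every obstacle $\beta$. In that case the profile $y$ of the bounce is defined on an interval $[a,b]\supset[a_0,b_0]$ and satisfies $y\ge\beta$ there.
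\end{proposition}

\begin{proof}
Let $y$ be the profile of Lemma \ref{lem:reg}, and set $\phi(s):=t(s)$ and $\rho:=1/D$. Since $E\equiv0$, Lemma \ref{lem:id} gives $\dot\rho=h\rho=-c$ and
\begin{equation}\label{eq:ODE}
\ddot\phi+3\frac{\dot\rho}\rho\dot\phi=V'(\phi),\qquad\ddot\rho=-\frac{V+\dot\phi^2}3\,\rho,\qquad\dot\rho^2=1-\frac{P}3\,\rho^2 .
\end{equation}
The radial Ricci curvature of $\ud s^2+\rho^2g_{\Sp^3}$ is $-3\ddot\rho/\rho=V+X$. The tangential one is
\[
-\frac{\ddot\rho}\rho+\frac{2(1-\dot\rho^2)}{\rho^2}=\frac{V+X+2P}3=V .
\]
Thus \eqref{eq:system} holds on $(s_-,s_+)\times\Sp^3$. By Lemma \ref{lem:ends} and \eqref{eq:id3}, we have $\rho\to0$, $\dot\rho\to\mp1$ and $\dot\phi\to0$ as $s\to s_\pm$. The solution therefore extends smoothly to $\Sp^4$ (see Appendix \ref{app:poles}). It is a CdL bounce, and its action is $J(y)$ by Corollary \ref{cor:bounce}. Finally, $\beta=v$ at $a<0$ and at $b>0$, so $a\le a_0$ and $b\ge b_0$.
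\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Take $\beta=v$. The minimum $d$ exists by Lemma \ref{lem:exist}. The Hawking--Moss action is the value of $J$ on the constant curve $(0,v(0))$, and the action of a CdL bounce is a value of $J$ by Corollary \ref{cor:bounce}. So all these actions are at least $d$. In case (i) of Lemma \ref{lem:exist} the Hawking--Moss instanton has action $d$. In case (ii) a CdL bounce does, by Proposition \ref{prop:bounce}.
\end{proof}

\section{Instantons without symmetry: proof of Theorem \ref{thm:general}}

We first dispose of constant fields. If $\phi$ is constant, then $\phi\equiv0$ and $\Ric=V(0)g$. Bishop's volume comparison theorem and \eqref{eq:onshell} give
\begin{equation}\label{eq:bishop}
S(M,g,0)\ge-24\pi^2v(0),\quad\text{with equality only for the Hawking--Moss instanton.}
\end{equation}
A nonconstant field, on the other hand, defines an obstacle.

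\begin{lemma}\label{lem:envelope}
Let $(M,g,\phi)$ be an instanton with $\phi$ nonconstant, and let $[a_0,b_0]:=\phi(M)$. Define
\[
\beta(t):=\max_{\{\phi=t\}}\frac1P\quad\text{for }t\in[a_0,b_0],\qquad\beta:=v\quad\text{elsewhere on }I.
\]
Then $\beta$ is an obstacle and $\{\beta>v\}=(a_0,b_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:touch} and \eqref{eq:cross}, $0<P\le V$ and $a_0<0<b_0$. Thus $\beta\ge v$. Equality holds at $a_0$ and $b_0$, where the level sets consist of critical points.

Let $t\in[0,b_0)$. The function $\phi-t$ is positive and superharmonic on the nonempty open set $\{\phi>t\}\ne M$. Apply Hopf's lemma on a small geodesic ball that lies in this set and touches its boundary. It gives a point with $\phi=t$ and $\nabla\phi\ne0$, so $\beta(t)>v(t)$. For $t\in(a_0,0]$ we argue in the same way on $\{\phi<t\}$.

Now let $t_0\in(a_0,b_0)$, and let $x_0$ attain the maximum that defines $\beta(t_0)$. Then $X(x_0)>0$. Parametrize the gradient line of $\phi$ through $x_0$ by $t=\phi$. The restriction of $1/P$ to it touches $\beta$ from below, which proves (O1). If $\zeta$ touches $\beta$ from above at $t_0$, then Lemma \ref{lem:touch} applies with $\Pi=1/\zeta$, and \eqref{eq:touch} is (O2).

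It remains to check continuity. The function $\beta$ is upper semicontinuous because $M$ is compact. It is lower semicontinuous on $(a_0,b_0)$ by (O1), and at the other points because $\beta\ge v$ with equality there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Proposition \ref{prop:bounce} to the obstacle of Lemma \ref{lem:envelope}. We obtain a CdL bounce whose range contains $\phi(M)$ and whose profile satisfies $y(\phi)\ge1/P$ on $M$. Therefore
\[
|\nabla\phi|^2=2(V-P)\le2\big(V(\phi)-1/y(\phi)\big),
\]
which is \eqref{eq:grad}. If there is no CdL bounce, it follows that every instanton has $\phi\equiv0$, and \eqref{eq:bishop} gives the last claim.
\end{proof}

\section{Transnormal instantons: proof of Theorem \ref{thm:main}}

In this section $(M,g,\phi)$ is a transnormal instanton with $\phi$ nonconstant, and $M^*:=\{\nabla\phi\ne0\}$. The set $M^*$ is a disjoint union of at most countably many open \emph{cylinders} $C\cong(s_-,s_+)\times\Sigma$, where $\Sigma$ is closed and connected and the interval is bounded. On each cylinder
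\begin{equation}\label{eq:cyl}
g=\ud s^2+g_s,\qquad\phi=\phi(s),\qquad\dot\phi>0,\qquad\dot\phi\to0\ \text{ as }s\to s_\pm .
\end{equation}
This structure is familiar from the theory of transnormal functions \cite{Wang}, and we prove it in Appendix \ref{app:cyl}. We denote by $K=\frac12\partial_sg_s$ the second fundamental form of the leaves $\{s\}\times\Sigma$, and by $\mathring K$ its traceless part.

\begin{lemma}\label{lem:null}
The set $M\setminus M^*$ has measure zero.
\end{lemma}

\begin{proof}
Almost everywhere on $\{\nabla\phi=0\}$ we have $\nabla^2\phi=0$, and hence $\phi\in\{t_-,0,t_+\}$. For each of these three values $t$, the function $u=\phi-t\not\equiv0$ satisfies $|\Delta u|\le C|u|$. By Aronszajn's theorem \cite{Aro}, $u$ has no zero of infinite order. A smooth function vanishes to infinite order at every density point of its zero set, so $\{u=0\}$ has measure zero.
\end{proof}

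\begin{lemma}\label{lem:cyl}
On each cylinder $C$, the function $y_C:=1/P$ of $t=\phi$ is a profile, and $E[y_C]=|\mathring K|^2$. Moreover,
\begin{equation}\label{eq:cylineq}
\int_CV\le-\frac{J(y_C)}{24\pi^2}\int_CQ .
\end{equation}
If equality holds for one cylinder, then $(M,g,\phi)$ is a CdL bounce.
\end{lemma}

\begin{proof}
Let $(a,b):=\phi(C)$. By Lemma \ref{lem:touch} and \eqref{eq:cyl}, $y_C$ is smooth and larger than $v$ on $(a,b)$, and it tends to $v$ at both ends. The quantities $X,P,Q,s$ that \eqref{eq:assoc} associates with $y_C$ are those of the instanton.

The field equation reads $\ddot\phi+(\operatorname{tr}K)\dot\phi=V'$, so $\operatorname{tr}K=3h$ by \eqref{eq:id1}. The area of the leaves is therefore a constant multiple of $\rho^3$, where $\dot\rho=h\rho$. The traced Riccati equation gives
\[
3\dot h=-|K|^2-\Ric(\partial_s,\partial_s)=-3h^2-|\mathring K|^2-(V+X).
\]
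Comparing with \eqref{eq:id2}, we find $E[y_C]=|\mathring K|^2\ge0$.

In particular $\rho$ is concave, hence bounded. The positive function $\rho^3\dot\phi$ thus tends to zero at both ends. Its derivative $\rho^3V'(\phi)$ must take both signs, and so $a<0<b$. We conclude that $y_C$ is a profile, and \eqref{eq:cylineq} is Lemma \ref{lem:HK}.

Suppose that equality holds. By Lemma \ref{lem:HK}, $\mathring K\equiv0$ and $\rho\to0$ at both ends, and we may normalize $\rho D\equiv1$. Then $g=\ud s^2+\rho^2g_0$ on $C$ for a fixed metric $g_0$ on $\Sigma$, and $\dot\rho^2=1-\rho^2P/3\to1$ at both ends. The sectional curvatures of $g$ on planes tangent to the leaves are $(\sec_{g_0}-\dot\rho^2)/\rho^2$. They are bounded, so $\sec_{g_0}\equiv1$.

The diameters of the leaves tend to zero as $s\to s_\pm$. Hence all the geodesics $s\mapsto(s,x)$ have the same two endpoints $x_\pm$, and $\overline C=C\cup\{x_-,x_+\}$. The cylinder is then open and closed in the connected set $M\setminus\{x_-,x_+\}$, so $M=\overline C$. It follows that $s-s_-$ is the distance from $x_-$. The leaves near $x_-$ are small geodesic spheres, and thus $\Sigma$ is simply connected. Therefore $(\Sigma,g_0)$ is the unit three-sphere, and the instanton is a CdL bounce.
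\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $S=S(M,g,\phi)$, which is negative by \eqref{eq:onshell}. Suppose that no CdL bounce has action smaller than $S$. We must show that $(M,g,\phi)$ is itself a CdL bounce.

For each cylinder $C$, the profile $y_C$, extended by $v$, is an obstacle $\beta$, and the graph of $y_C$ belongs to $\A_\beta$. Proposition \ref{prop:bounce} provides a CdL bounce of action at most $J(y_C)$. Hence $J(y_C)\ge S$. Using Lemma \ref{lem:null}, Lemma \ref{lem:cyl}, the positivity of $Q$ and \eqref{eq:gursky}, we obtain
\[
-S=\sum_C\int_CV\le\sum_C\frac{-J(y_C)}{24\pi^2}\int_CQ\le\frac{-S}{24\pi^2}\int_MQ\le-S .
\]
So equality holds in \eqref{eq:cylineq} for every cylinder, and Lemma \ref{lem:cyl} shows that $(M,g,\phi)$ is a CdL bounce. This proves the first statement.

By the first statement, \eqref{eq:bishop} and Theorem \ref{thm:J}, every transnormal instanton has action at least $d$. The inequality is strict unless the instanton is a CdL bounce or the Hawking--Moss instanton. By Theorem \ref{thm:J} one of these, all of which are transnormal, has action $d$. This proves the second statement.
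\end{proof}

\appendix

\section{Smoothness at the poles}\label{app:poles}

We verify that the solution of \eqref{eq:ODE} constructed in Proposition \ref{prop:bounce} is smooth at $s_-$. The other pole is treated in the same way.

Take $s_-=0$. Up to $s=0$ we have $\phi\in C^1$ and $\rho\in C^2$, with $\dot\phi(0)=\rho(0)=\ddot\rho(0)=0$ and $\dot\rho(0)=1$. Extend $\phi$ as an even function and $\rho$ as an odd one. Then
\[
r(s):=\frac{\rho(s)}s=\int_0^1\dot\rho(\theta s)\,\ud\theta
\]
is even and $C^1$, with $r(0)=1$. Integrating $\frac{\ud}{\ud s}(\rho^3\dot\phi)=\rho^3V'(\phi)$ from $0$, we find near $s=0$
\[
\dot\phi(s)=\frac{s}{r(s)^3}\int_0^1\theta^3\,r(\theta s)^3\,V'(\phi(\theta s))\,\ud\theta .
\]
If $r$ and $\phi$ are $C^k$, this formula shows that $\dot\phi\in C^k$. The second equation of \eqref{eq:ODE} then gives $\rho\in C^{k+2}$, and so $r\in C^{k+1}$. By induction, $\phi$ is smooth and even, and $\rho$ is smooth and odd with $\dot\rho(0)=1$. These are the standard conditions for $\phi$ and $\ud s^2+\rho^2g_{\Sp^3}$ to extend smoothly across the pole (see \cite[Chapter 1]{Pet}).

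\section{The regular set of a transnormal instanton}\label{app:cyl}

We prove the decomposition \eqref{eq:cyl}. On $M^*$ let $\nu:=\nabla\phi/|\nabla\phi|$. By \eqref{eq:trans}, the dual one-form $\omega=\ud\phi/|\nabla\phi|$ is closed. As $|\omega|=1$, the integral curves of $\nu$ are geodesics. Cartan's formula shows that the flow of $\nu$ preserves $\omega$.

Let $\Sigma$ be a component of $\{\phi=t\}\cap M^*$. By \eqref{eq:trans}, $|\nabla\phi|$ is a positive constant on $\Sigma$. The closure of $\Sigma$ thus lies in $M^*$, and $\Sigma$ is a closed hypersurface. Let $(s_-,s_+)$ be the largest interval on which the flow of $\nu$ is defined at all points of $\Sigma$. Since $\omega$ is preserved, the flow maps $\Sigma$ onto components of level sets of $\phi$ in $M^*$. On the region swept out we therefore have $\phi=\phi(s)$ and $|\nabla\phi|=\dot\phi(s)>0$. In particular, the flow is a diffeomorphism of $(s_-,s_+)\times\Sigma$ onto an open set $C$, on which $g=\ud s^2+g_s$.

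Along the flow lines the mean curvature $H$ of the leaves is finite and satisfies $\dot H\le-H^2/3-\min V$. Hence $(s_-,s_+)$ is bounded. Being geodesics, the flow lines converge as $s\to s_\pm$, so $\dot\phi$ has limits there. A positive limit would allow us to continue the flow on all of $\Sigma$. Both limits are therefore zero.

Finally, two such cylinders that meet have a leaf in common, and so they coincide. Thus $M^*$ is a disjoint union of open cylinders, and there are at most countably many of them.

\end{document}
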